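\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\def\Enn{\mathbb{N}}
\def\Zee{\mathbb{Z}}
\newcommand{\Avoid}{\mbox{\sc Avoid}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Existence of Power-Free Words\\ Avoiding Given Factors is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every real $\alpha>1$ sufficiently close to $1$, there is an
alphabet over which no algorithm can decide whether some infinite $\alpha$-free word
avoids a given finite set of factors. Hence the first-order theory of these words is
undecidable, even with the successor function in place of addition. The same
construction gives a finite set of factors that is avoided by infinite $\alpha$-free
words but by no computable one, and a power-free language of intermediate growth.
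\end{abstract}

\section{Introduction}

A word {\it avoids\/} a set $F$ if none of its factors belongs to $F$; for example,
$abcacb$ avoids $\{aca,bcb\}$. In 1912 Thue \cite{Thue,Berstel} described the
two-sided infinite ternary square-free words that avoid $\{aca,bcb\}$, and did the
same for two other sets. Many later questions about repetitions are instances of the
following problem, in which the exponent $\alpha>1$ and the alphabet $\Sigma$ are fixed.

\begin{quote}
$\Avoid(\alpha,\Sigma)$: given a finite set $F\subseteq\Sigma^*$, is there an infinite
$\alpha$-free word over $\Sigma$ that avoids $F$?
\end{quote}

The case $F=\emptyset$ is the subject of Dejean's conjecture \cite{Dejean}, now a
theorem \cite{Carpi,CR,Rao}. For the binary alphabet and rational $2<\alpha\le 7/3$,
Schaeffer and Shallit \cite{SS} proved that the entire first-order theory of the
$\alpha$-free words is decidable, and this includes $\Avoid$. Other instances have been
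settled one at a time, with backtracking for a negative answer and a search for a
morphism for a positive one; see, for example, \cite{Ochem,BO}. For recent automation
of related structure theorems, see \cite{DMP}.

In this paper we prove that there is no general algorithm: $\Avoid(\alpha,\Sigma)$ is
undecidable for all $\alpha$ sufficiently close to $1$ and suitable $\Sigma$. Moreover,
a positive answer need not be witnessed by a morphic word, or by any computable word.
To our knowledge, no undecidability result was previously known for this problem. Our
proof does not reach the classical exponents $2$ and $3$; see Section~\ref{further}.

These results are one-dimensional analogues of the theorems of Berger \cite{Berger} and
of Hanf and Myers \cite{Hanf,Myers} on tilings of the plane. We borrow the idea of a
tile set that simulates itself by running its own program from Durand, Romashchenko,
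and Shen \cite{DRS}, who build on work of G\'acs \cite{Gacs}. The new ingredients are a
way to let forbidden repetitions play the role of the second dimension, and a way to
store an unbounded tape while keeping the exponent fixed.

\section{Definitions and basic concepts}

A finite word $x$ has {\it period\/} $D\ge1$ if $x[i]=x[i+D]$ whenever both sides are
defined. The {\it exponent\/} of a nonempty word is its length divided by its least
period. A word is {\it $\alpha$-free\/} if all its nonempty finite factors have exponent
less than $\alpha$. Equivalently, whenever a nonempty word of length $m$ occurs at two
positions $D$ apart, we have $m/D<\alpha-1$. Infinite words are one-sided.

A {\it tile\/} has four colors, on its west, east, south, and north edges. Fix an
integer $N$. A finite or infinite sequence of tiles $t_0,t_1,\ldots$ is {\it matching\/}
if, whenever the terms exist,
$$ {\rm east}(t_n)={\rm west}(t_{n+1}) \qquad\text{and}\qquad
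   {\rm north}(t_n)={\rm south}(t_{n+N}). $$
We call these the {\it horizontal\/} and {\it vertical\/} conditions. A matching
sequence tiles a cylinder along a helix.

Our model of computation is a growing circular tape. A {\it ring\/} is a nonempty
circular word, and its positions are called {\it sites}. Let $\Gamma$ be a finite
alphabet containing a start letter and an error letter $\bot$, and let
$\delta:\Gamma\times\Gamma\times\{0,1\}\to\Gamma\cup\Gamma^2$. A binary word
$\omega=\omega_0\omega_1\cdots$ determines rings $R_0,R_1,\ldots$ as follows. The ring
$R_0$ has one site, holding the start letter. To obtain $R_{k+1}$ from $R_k$,
simultaneously replace each letter $a$, whose right neighbor is $b$, by
$\delta(a,b,\omega_k)$. A finite or infinite $\omega$ is {\it safe\/} if none of the
rings it determines contains $\bot$. Let $\Omega$ be the set of infinite safe words.

\begin{lemma}\label{ring}
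We can choose $\Gamma$ and $\delta$ so that the following hold.
\begin{itemize}
\item[(a)] If an infinite word $\omega$ is not safe, then some $R_k$ consists entirely
of $\bot$'s.
\item[(b)] From an oracle Turing machine $\mathcal M$ we can compute a nonempty safe
word $u$ with two properties. If $\mathcal M$ runs forever on some oracle, then $u$ is
a prefix of a member of $\Omega$. Conversely, from every member of $\Omega$ with prefix
$u$ we can compute an oracle on which $\mathcal M$ runs forever.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be a machine that requests bits from a stream. It first reads a word $1^n0$.
It then simulates the $n$'th oracle machine, using the rest of the stream as the oracle
and requesting at least one more bit after each simulated step. It halts only if the
simulated machine does.

Every Turing machine can be simulated by one that has a circular tape, always moves one
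cell to the left, and overwrites the cell it leaves with one or two cells. (These are the
clockwise machines of \cite{NW}.) Simulate $V$ in this way, answering a request made at
time $k$ with the bit $\omega_k$. Record the state in the scanned cell, and let $\delta$
turn the start letter into a two-cell initial configuration. After that, define
$\delta(a,b,\omega_k)$ to be $\bot$ if $a$ or $b$ is $\bot$, or if $a$ is scanned and
the machine halts. Otherwise it is the word written in place of $a$ if $a$ is scanned;
the letter $a$ with the new state if $b$ is scanned and the machine continues; and $a$
in all other cases.

Once the machine halts, the ring stops growing and $\bot$ spreads around it. This
proves (a). For (b), let $n$ be the index of $\mathcal M$, and run the simulation,
choosing the bits of $u$ so that $V$ reads $1^n0$. The bits that $V$ reads afterwards
can be chosen arbitrarily, and they can be computed from $\omega$.
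\end{proof}

We fix such a $\Gamma$ and $\delta$ for the rest of the paper.

\section{Undecidability for $\alpha$-free words}

We prove the following results.

\begin{theorem}\label{main}
There is a constant $\alpha_0>1$ such that for every real $\alpha$ with
$1<\alpha\le\alpha_0$ there is a finite alphabet $\Sigma$ for which
$\Avoid(\alpha,\Sigma)$ is undecidable. If $\alpha$ is rational, the problem is
$\Pi^0_1$-complete.
\end{theorem}

\begin{theorem}\label{coding}
There is a constant $\alpha_0>1$ such that for every real $\alpha$ with
$1<\alpha\le\alpha_0$ there are a finite alphabet $\Sigma$, a finite set
$F_0\subseteq\Sigma^*$, and an integer $L$ with the following properties. Call a word
{\rm legal} if it is $\alpha$-free and avoids $F_0$.
\begin{itemize}
\item[(a)] Every infinite legal word $\bf w$ has a {\rm code}, which belongs to $\Omega$
and is computable from $\bf w$.
\item[(b)] From a safe word $u$ of length $k\ge1$ we can compute a set
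$E(u)\subseteq\Sigma^{L^k}$ such that the code of every infinite legal word with a
factor in $E(u)$ begins with $u$.
\item[(c)] For every $\omega\in\Omega$ there is an infinite legal word that is, for each
nonempty prefix $u$ of $\omega$, a concatenation of words of $E(u)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{coding}]
For a safe word $u$ of length $k\ge1$, let $F_u$ consist of $F_0$ together with all
words of length $2L^k$ that have no factor in $E(u)$. By (a) and (b), an infinite
$\alpha$-free word avoiding $F_u$ has a code in $\Omega$ that begins with $u$. By (c),
such a word exists whenever $u$ is a prefix of a member of $\Omega$.

Apply Lemma~\ref{ring}(b) to a machine $\mathcal M$ that ignores its oracle. Then $F_u$
is a positive instance if and only if $\mathcal M$ does not halt, so the problem is
$\Pi^0_1$-hard. By K\"onig's lemma, an instance is positive exactly when there are
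suitable finite words of every length. For rational $\alpha$ this is a $\Pi^0_1$
condition.
\end{proof}

Here is the idea behind Theorem~\ref{coding}. The set $F_0$ forces a word to be a
matching sequence of tiles. This sequence splits into blocks of $N^2$ tiles, and each
block describes a single tile, its {\it parent}. We want the parents to form a matching
sequence again. Their horizontal condition concerns adjacent blocks, and is enforced
by the tiles themselves. Their vertical condition concerns blocks that are too far
apart for this. So each block displays its parent's north color, and the complement of
its parent's south color, in special tiles called {\it tokens}. A mismatch makes two runs
of tokens equal, and this creates a forbidden repetition. Since exponents do not depend
on scale, the argument can be repeated at every level.

Meanwhile, the tiles of level $k$ walk back and forth along the ring $R_k$, and each
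block checks one application of $\delta$. Equal tokens are guaranteed to spell equal
words only when they stand at the same site. We therefore display each bit three times,
with displacements chosen so that one pair of displays is always aligned.

\section{Implementation}

In this section we prove Theorem~\ref{coding}. Let $N$ be a large even integer, and put
$$ L=N^2,\qquad M=N^3,\qquad P=LM. $$

\subsection{The tiles}

We first record how a site of a ring arises. A {\it symbol\/} is a quadruple
$(a,b,c,i)$ with $a,b\in\Gamma$ and $c\in\{0,1\}$, such that $\delta(a,b,c)$ has an
$i$'th letter and this letter is not $\bot$. We call this letter the {\it letter\/} of
the symbol, and $c$ its {\it bit}. Each site $j$ of $R_{k+1}$ is produced by a site
$\pi(j)$ of $R_k$, as the $i$'th letter of its replacement, where $i\in\{1,2\}$. If $j$
does not hold $\bot$, its symbol is
$$ (R_k[\pi(j)],\ R_k[\pi(j)+1],\ \omega_k,\ i). $$
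Add to $\Gamma$ a dummy letter $z$ for which $\delta(z,z,0)$ is the start letter, and
give the site of $R_0$ the symbol $\gamma_0=(z,z,0,1)$.

For a symbol $\gamma=(a,b,c,i)$, write $\gamma\to\gamma'$ in either of two cases:
\begin{itemize}
\item $\gamma'=(a,b,c,i+1)$, an {\it internal\/} step;
\item $i=|\delta(a,b,c)|$ and $\gamma'$ has the form $(a',b',c,1)$, a {\it crossing\/}
step.
\end{itemize}
The symbols of consecutive sites of a ring are related by a step, and
$\gamma_0\to\gamma_0$. In $R_{k+1}$, the map $\pi$ is unchanged by an internal step and
advances by one site in a crossing step.

Each tile will hold $O(\log N)$ bits, so we encode tiles and colors by binary words of
a common length $\ell=O(\log N)$.

A block has $L$ {\it places\/} $(x,y)$, with column $0\le x<N$ and row $0\le y<N$. The
place $(x,y)$ has number $yN+x$. An edge is {\it inner\/} if it joins two places of the
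same block, that is, two places whose numbers differ by $1$ or by $N$. There are
$6\ell$ {\it slots\/} $h=0,\ldots,6\ell-1$, which we identify with the triples
$(i,\beta,\kappa)$ such that $0\le i<\ell$, $\beta\in\{0,1\}$, and $\kappa\in\{0,1,2\}$.
Put
$$ x_h=\ell+1+7h,\qquad y_h=N/2+6h. $$
The six places $(x_h+1,y_h+2),\ldots,(x_h+6,y_h+2)$ are the {\it token places\/} of slot
$h$. All places that are not token places are {\it ordinary}. We take $N$ large enough
that $x_h+6<N-1$ and $y_h+4\le N-3$ for all $h$.

A tile is any choice of the following data that obeys the stated rules. Each of its
colors consists of exactly those items that are said to be carried by that edge.

\begin{itemize}
\item[(T1)] {\it Position.} A tile has a position $p$, and its place is number
$p\bmod L$. At an ordinary place $0\le p<P$. At a token place $0\le p<M$, and the tile
is called a {\it token}. The west and south edges carry $p$, the east edge carries $p+1$,
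and the north edge carries $p+N$. These numbers are reduced modulo $M$ if the place on
either side of the edge is a token place, and modulo $P$ otherwise.

\item[(T2)] {\it Lock.} A tile is locked or unlocked, and all tokens are locked. This
bit is carried by the inner edges that join two ordinary places.

\item[(T3)] {\it Symbols.} The west and east edges carry symbols $\gamma$ and $\gamma'$,
and the tile has a {\it move\/} in $\{-1,0,1\}$. For these three moves we require,
respectively, $\gamma'\to\gamma$, $\gamma=\gamma'$, and $\gamma\to\gamma'$.

\item[(T4)] {\it Note.} A tile in a column $x<\ell$ has a note consisting of three bits.
In column $\ell$ the note is a pair $(a,\mu)\in\Gamma\times\{-1,0,1\}$. In column $x_h$
it is a triple $(b,d,v)$, with $b\in\Gamma$, $d\in\{0,1\}$, and a {\it value\/}
$v\in\{0,1\}\times\Zee/4\Zee$. Other columns have no notes. Inner north and south edges
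carry the note. In a column $x<\ell$, the south edge in row $0$ carries the second bit
of the note, and the north edge in row $N-1$ carries the third.

\item[(T5)] {\it Special places.} At $(\ell,0)$ the west symbol has letter $a$. At
$(\ell,N-1)$ the move is $\mu$. At $(x_h,y_h)$ the move is $d$, and if $d=1$ the east
symbol has letter $b$. At $(x_h,y_h+4)$ the move is $-d$. At all other places the move
is $0$.

\item[(T6)] {\it Token values.} At $(x_h,y_h+2)$ the east edge carries $v$. Each token
has a value. It is carried by the west edge, and also by the east edge unless the token
is the last of its slot.

\item[(T7)] {\it Computation.} Fix a universal one-tape machine $U$ with polynomial
overhead. A tile in a row $y<N/2$ holds the contents of tape cell $x$ of $U$ at time
$y$, including the state if the head is there. In row $0$ the contents are prescribed:
they are the $x$'th bits of a program $e$, of $N$, and of $\lfloor p/L\rfloor$; the
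tile's lock bit and note; and the initial state if $x=0$. In these rows, an edge between
two tiles of the same row carries the contents of both, so each tile determines the
contents of its cell at time $y+1$. If $y<N/2-1$, these are carried by its north edge
and become the contents of the tile above. In row $N/2-1$ the only permitted state is
the accepting one. We arrange that $U$ stays put after accepting or rejecting.
\end{itemize}

Two consequences of the layout will be important. First, a token is determined by its
position modulo $M$, its value, and its symbol. Second, the places at which a nonzero
move is permitted lie in rows that are at least two apart. Therefore
\begin{equation}\label{onemove}
\text{among $N$ tiles in consecutive places, at most one has a nonzero move.}
\end{equation}

\subsection{Blocks and their parents}

We now associate a row of notes with each tile $t$. Let $p$ be its position and
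$(a,b,c,i')$ its west symbol. Let $\mu(t)$ be the move of $t$ if this move is nonzero
and its step is crossing, and let $\mu(t)=0$ otherwise. Put
$r=\lfloor p/N\rfloor\bmod4$. Since $N$ is even, $r$ depends only on $p$ modulo $M$.
The {\it notes describing $t$\/} are as follows.

\begin{itemize}
\item In column $x<\ell$: the $x$'th bits of $t$, of its west color, and of its east
color, in this order.
\item In column $\ell$: the pair $(a,\mu(t))$.
\item In column $x_h$, where $h=(i,\beta,\kappa)$: the triple $(b,d,v)$ defined as
follows. Say that $t$ {\it sends\/} in this slot if $r\equiv\beta\pmod2$, and {\it
receives\/} otherwise. Writing a subscript $i$ for the $i$'th bit, put
$$ v=\begin{cases} ({\rm north}(t)_i,\ r), &\text{if $t$ sends;}\\
(1-{\rm south}(t)_i,\ r-1), &\text{if $t$ receives.}\end{cases} $$
Put $d=1$ if $\kappa=1$ and $t$ sends, or if $\kappa=2$ and $t$ receives. Otherwise put
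$d=0$.
\end{itemize}

\begin{lemma}\label{values}
Let $t,t'$ be tiles with positions $p,p'$, where $p'\equiv p+N\pmod M$.
\begin{itemize}
\item[(a)] If ${\rm north}(t)={\rm south}(t')$, then the notes describing $t$ and $t'$
have different values in every slot.
\item[(b)] Otherwise there are three slots in which their values are equal and their
bits $d,d'$ are, respectively, $(0,0)$, $(1,0)$, and $(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
In a slot where $t$ receives, $t'$ sends. The second components of the values are then
$r-1$ and $r+1$, which differ modulo $4$. In a slot $(i,\beta,\kappa)$ where $t$ sends,
$t'$ receives, and the values are $({\rm north}(t)_i,r)$ and $(1-{\rm south}(t')_i,r)$.
These are equal exactly when the two colors differ in bit $i$. If there is such an $i$,
then the choices $\kappa=0,1,2$ give the slots in (b).
\end{proof}

It remains to choose the program $e$. Consider the algorithm that is given a binary word
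$e$, numbers $N$ and $q<M$, a lock bit, and a row of notes, and that accepts exactly
when the notes describe a tile that has this lock bit and has position congruent to $q$
modulo $M$. Here ``tile'' is defined by (T1)--(T7) with the given $e$ and $N$. The
algorithm reads the candidate tile from the first $\ell$ notes and checks the rules. It
looks up bits of $e$, but never runs $e$. So it is a single algorithm, whose running time
is polynomial in $|e|+\log N$.

Following \cite{DRS}, we now let $e$ be a program for this algorithm, and let $U$ run
$e$ on the initial tape of (T7), which contains $e$ itself. The running time is
polynomial in $\log N$. Hence there is an $N_0\ge14$ such that, for every even
$N\ge N_0$, the layout fits and $U$ always stops in fewer than $N/2-1$ steps.

A {\it block\/} is a matching sequence of $L$ tiles whose places are $0,\ldots,L-1$, in
this order.

\begin{lemma}\label{block}
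\leavevmode
\begin{itemize}
\item[(a)] The notes of a block describe a unique tile $t$, its {\rm parent}. If $q<M$
is the position of $t$ reduced modulo $M$, then the ordinary tile in place $n$ has
position $qL+n$, and it is locked if and only if $t$ is.
\item[(b)] Given a tile $t$, each assignment of symbols to the west and east edges that
obeys (T3) and (T5), for the notes describing $t$, comes from exactly one block with
parent $t$.
\item[(c)] Two consecutive blocks with parents $t,t'$ form a matching sequence if and
only if the positions of $t,t'$ are consecutive modulo $M$,
${\rm east}(t)={\rm west}(t')$, and the last east symbol of the first block is the
first west symbol of the second.
\end{itemize}
\end{lemma}

\begin{proof}
The ordinary places are connected to each other by inner edges that avoid tokens. So
they agree on $q=\lfloor p/L\rfloor$ and on the lock bit. The note is constant in each
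column, and the lower half of the block is an accepting computation of $U$. This proves
(a). The parent determines the positions, locks, notes, moves, token values, and
computation, which proves (b). Finally, the edges between two blocks carry only
positions modulo $P$, one symbol, and the bits of ${\rm east}(t)$ and ${\rm west}(t')$.
This proves (c).
\end{proof}

Let $\Sigma$ be the set of pairs consisting of a tile, both of whose symbols are
$\gamma_0$, and a {\it spare bit}, which must be $0$ if the tile is locked. (Locks and
spare bits are needed only for Section~\ref{enum}.) Let $F_0$ be the set of words of
length $N+1$ or less whose tiles do not form a matching sequence.

Put $\alpha_0=1+4/N_1^3$, where $N_1$ is the least even integer $\ge N_0$. Since
$(N+2)^3\le\frac32N^3$ for $N\ge14$, each $\alpha$ with $1<\alpha\le\alpha_0$ satisfies
\begin{equation}\label{alpha}
4/M\ \le\ \alpha-1\ \le\ 6/M
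\end{equation}
for some even $N\ge N_0$. We fix $\alpha$ and such an $N$.

\subsection{Decoding a legal word}

A sequence of tiles $(t_n)$ {\it walks on\/} a ring if we are given a site $j_n$ for each
term, such that the west symbol of $t_n$ is the symbol of $j_n$, and $j_{n+1}$ is $j_n$
plus the move of $t_n$. In particular, $j_n$ does not hold $\bot$.

Let $w$ be a legal word, finite or infinite, and let $w^{(0)}$ be its sequence of tiles.
If $w^{(k)}$ is matching, then by (T1) it is a concatenation of blocks, apart from fewer
than $L$ tiles at each end. Let $w^{(k+1)}$ be the sequence of their parents. The terms
of $w^{(k)}$ are the {\it cells of level $k$}. Each of them lies above a factor of $w$ of
length $L^k$, which we say it {\it spells}.

\begin{lemma}\label{decode}
For every legal word $w$ there are bits $\omega_0,\omega_1,\ldots$ such that each
nonempty $w^{(k)}$ satisfies the following.
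\begin{itemize}
\item[(a)] It is matching and walks on $R_k$. If $k\ge1$, all its symbols have bit
$\omega_{k-1}$.
\item[(b)] Given $\omega_0,\ldots,\omega_{k-1}$, the tile and site of a cell determine
the word that it spells, apart from spare bits. If the tile is locked, all those spare
bits are $0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=0$ this follows from the definitions of $\Sigma$ and $F_0$. Assume it for $k$,
and write $w^{(k+1)}=(t_n)$. By Lemma~\ref{block}(c), the positions of the $t_n$ are
consecutive modulo $M$, and the horizontal condition holds. A step never changes the bit
of a symbol, so all symbols of $w^{(k+1)}$ have the same bit. Call it $\omega_k$. This
defines $R_{k+1}$.

Let $g_n$ be the site in $R_k$ of the first tile in the block of $t_n$. By (T5), the walk
inside this block stays at $g_n$, except that it visits $g_n+1$ in each slot with $d=1$,
and moves to $g_n+\mu(t_n)$ in the last row. In particular,
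\begin{equation}\label{base}
g_{n+1}=g_n+\mu(t_n).
\end{equation}
Let $(a,b,\omega_k,i)$ be the west symbol of $t_n$. Every block has a slot with $d=1$, so
the two tests in (T5) give $a=R_k[g_n]$ and $b=R_k[g_n+1]$. Hence this is the symbol of
the $i$'th site of $R_{k+1}$ produced by $g_n$. Call that site $j_n$.

If $t_n$ has move $0$, then $g_n$ and $i$ are unchanged at the next term. If it makes an
internal step, then $g_n$ is unchanged and $i$ changes by the move. If it makes a
crossing step forward, then we pass from the last site produced by $g_n$ to the first
site produced by $g_n+1$, and a backward crossing step is symmetric. In every case
$j_{n+1}$ is $j_n$ plus the move of $t_n$. So $w^{(k+1)}$ walks on $R_{k+1}$.

The tile $t_n$ and the site $j_n$ determine $g_n=\pi(j_n)$, and hence all the sites
visited in the block. Since the last tile of a block has move $0$, these sites determine
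all the symbols of the block. By Lemma~\ref{block}(b) they determine the block. If $t_n$
is locked, then so is every tile in its block. Thus (b) holds at level $k+1$.

It remains to prove the vertical condition. Suppose that
${\rm north}(t_n)\ne{\rm south}(t_{n+N})$. By \eqref{onemove} and \eqref{base}, the site
$g_{n+N}$ is one of $g_n$, $g_n+1$, $g_n-1$. By Lemma~\ref{values}(b), we can therefore
choose a slot in which the two blocks have the same value and in which
$g_n+d=g_{n+N}+d'$. The two runs of six tokens in this slot stand at the same site, so
they have the same symbol. They are $NL=M$ terms apart in $w^{(k)}$, so they have the
same positions modulo $M$. Hence they consist of the same tiles, all of them locked. By
(b) at level $k$, they spell the same word.

This word has length $6L^k$, and it occurs in $w$ at two positions $ML^k$ apart. Since
$6/M\ge\alpha-1$, this contradicts the $\alpha$-freeness of $w$.
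\end{proof}

If $\bf w$ is an infinite legal word, then every ${\bf w}^{(k)}$ is infinite. We define
the code of $\bf w$ to be $\omega_0\omega_1\cdots$. It can be computed from $\bf w$ by
reading positions and notes. Every $R_k$ has a site that does not hold $\bot$, so the
code belongs to $\Omega$ by Lemma~\ref{ring}(a). This proves Theorem~\ref{coding}(a).

\subsection{Constructing legal words}

Let $u$ be a safe word of length $K\ge1$, with rings $R_0,\ldots,R_K$. Suppose that
$(t_n)$ is a matching sequence that walks on $R_{k+1}$ with sites $j_n$, where $k<K$.
Replace $t_n$ by the block with parent $t_n$ that walks on $R_k$ starting from
$\pi(j_n)$.

This block exists by Lemma~\ref{block}(b). Indeed, every site of $R_k$ has a symbol,
consecutive symbols are related by steps, and the tests in (T5) hold by the definition of
the symbol of $j_n$. The block ends at the site $\pi(j_n)+\mu(t_n)$, which is
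$\pi(j_{n+1})$ if there is a next term. So by Lemma~\ref{block}(c), the new sequence is
matching and walks on $R_k$.

Start with a single tile whose west symbol is that of a site of $R_K$. Such tiles exist:
take an ordinary tile, locked or unlocked, with move $0$, in a row $y\ge N/2$ and a
column without notes. Expanding $K$ times gives matching sequences
$w^{(K)},\ldots,w^{(0)}$. Add spare bits in any permitted way to obtain a word
$w\in\Sigma^{L^K}$. Let $E(u)$ be the set of all words obtained in this manner. It is
computable from $u$.

\begin{lemma}\label{free}
Every word of $E(u)$ is legal.
\end{lemma}

\begin{proof}
Such a word $w$ avoids $F_0$ by construction. Suppose that a word of length $m\ge1$
occurs in $w$ at two positions $D$ apart. By \eqref{alpha}, it suffices to show that
$m/D<4/M$.

Let $m_k$ be the number of cells of level $k$ that lie entirely within the first
occurrence, and let $k$ be maximal with $m_k\ge1$. We claim that $D=L^kD_k$ for an
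integer $D_k$, and that each of these $m_k$ cells has the same tile as the cell $D_k$
terms later. The corresponding statement is clear at level $0$. If it holds at a level
$i<k$, then (T1) shows that $D_i$ is a multiple of $M$, and hence of $L$. So complete
blocks in the first occurrence correspond to equal complete blocks in the second. Equal
blocks have equal parents, and the claim follows.

In particular $k<K$, and $D_k$ is a positive multiple of $M$. The $m_k$ cells include no
complete block, so $m_k\le2L-2$. We also have $m<(m_k+2)L^k$. There are two cases.

If one of the $m_k$ cells is ordinary, then $D_k$ is a multiple of $P$. Hence
$m/D<2L/P=2/M$.

Otherwise they are all tokens, and so $m_k\le6$. Two tokens that are $M$ terms apart
belong to the same slot of two blocks whose parents are $N$ terms apart. Since
$w^{(k+1)}$ is matching, Lemma~\ref{values}(a) shows that their values differ. Thus
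$D_k\ge2M$, and $m/D<8/(2M)=4/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coding}]
We have already proved (a). For (b), suppose that an infinite legal word $\bf w$ has a
factor in $E(u)$, where $|u|=K$. At each level, the division into blocks is dictated by
the positions of the tiles. So, by induction on $k\le K$, the sequence of level $k$ used
to construct this factor is a factor of ${\bf w}^{(k)}$. For $1\le k\le K$ its symbols
have bit $u_{k-1}$. Hence the code of $\bf w$ begins with $u$.

For (c), choose a word of $E(\omega_0\cdots\omega_{K-1})$ for each $K\ge1$. It is legal
by Lemma~\ref{free}, and for each $1\le k\le K$ it is a concatenation of words of
$E(\omega_0\cdots\omega_{k-1})$. By K\"onig's lemma, a subsequence of these words
converges to an infinite word with the same properties.
\end{proof}

\section{Applications}

From now on, $\alpha$, $\Sigma$, and $F_0$ are as in Theorem~\ref{coding}.

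\subsection{First-order theory}

The decision procedure of \cite{SS} for binary overlap-free words allows addition and
arbitrary quantifiers. For our exponents, a single quantifier and the successor function
are already too much.

\begin{corollary}
It is undecidable whether a sentence of the form $\exists n\ \varphi(n)$ holds in all
infinite $\alpha$-free words $\bf x$ over $\Sigma$, where $\varphi(n)$ is a Boolean
combination of statements ${\bf x}[n+i]=a$ with constants $i\in\Enn$ and $a\in\Sigma$.
\end{corollary}

\begin{proof}
The assertion that $\bf x$ has a factor in a given finite set $F$ has this form. It holds
in all infinite $\alpha$-free words exactly when $F$ is a negative instance of
$\Avoid(\alpha,\Sigma)$.
\end{proof}

\subsection{Words that cannot be computed}

A positive instance of $\Avoid$ is usually settled by exhibiting a morphic word. This
method is incomplete.

\begin{theorem}
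There is a finite set $F\subseteq\Sigma^*$ such that some infinite $\alpha$-free word
over $\Sigma$ avoids $F$, but no computable one does. In particular, no automatic or
morphic one does.
\end{theorem}

\begin{proof}
Take two disjoint computably enumerable sets that no computable set separates. Let
$\mathcal M$ enumerate both, and halt when it discovers that its oracle fails to contain
the first set or meets the second. Then $\mathcal M$ runs forever on some oracle, but on
no computable oracle.

Let $u$ be given by Lemma~\ref{ring}(b), and let $F=F_u$ as in the proof of
Theorem~\ref{main}. Some infinite $\alpha$-free word avoids $F$. From any such word we
can compute its code, and from the code an oracle on which $\mathcal M$ runs forever. So
the word is not computable.
\end{proof}

\subsection{Extendability}

Restivo and Salemi \cite{RS} studied the problem of deciding whether a finite power-free
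word extends to an infinite one. With one fixed set of forbidden factors added, this
problem is undecidable.

\begin{theorem}
It is undecidable whether a given word is a prefix of an infinite $\alpha$-free word over
$\Sigma$ that avoids the fixed set $F_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{coding}, a nonempty safe word $u$ is a prefix of a member of $\Omega$ if
and only if some word in the finite set $E(u)$ is a prefix of an infinite legal word. By
Lemma~\ref{ring}(b), a decision procedure would therefore solve the halting problem.
\end{proof}

\section{Enumeration}\label{enum}

Karhum\"aki and Shallit \cite{KS} showed that the number of binary power-free words of
length $n$ grows polynomially for exponents in $(2,7/3]$ and exponentially for larger
exponents. For our exponents, finitely many forbidden factors can produce growth strictly
between these two.

\begin{theorem}
There is a constant $\theta$ with $0<\theta<1$ such that the number of $\alpha$-free
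words in $\Sigma^n$ that avoid $F_0$ is $2^{\Theta(n^\theta)}$.
\end{theorem}

\begin{proof}
Let $Q=L-36\ell$ be the number of ordinary places, and put $\theta=\log Q/\log L$. By
Lemma~\ref{block}(a), an unlocked cell of level $k$ spells a word with exactly $Q^k$
unlocked tiles, and a locked cell spells a word with none. Choose $K$ so that
$L^K\le n<L^{K+1}$. Then $Q^K=\Theta(n^\theta)$.

For the lower bound, take a safe word of length $K+1$, which exists by
Lemma~\ref{ring}(b), and expand an unlocked tile $K+1$ times. The first cell of level $K$
is unlocked, so the first $n$ letters contain at least $Q^K$ free spare bits. By
Lemma~\ref{free}, every choice of these bits gives a legal word.

For the upper bound, let $w$ be a legal word of length $n$. Then $w^{(K+1)}$ is empty,
and each $w^{(k)}$ has fewer than $2L$ cells that lie outside complete blocks. The word
$w$ is the concatenation of the words spelled by these $O(K)$ cells. By
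Lemma~\ref{decode}, it is determined by the bits $\omega_0,\ldots,\omega_{K-1}$, the
ordered list of the levels, tiles, and sites of these cells, and the spare bits. Since
$R_k$ has at most $2^k$ sites, the first two items can be described with $O(K^2)$ bits.
The number of free spare bits is at most $2L(1+Q+\cdots+Q^K)=O(n^\theta)$.
\end{proof}

\section{Going further}\label{further}

The constant $\alpha_0$ depends on the choice of a universal machine. We have not
computed it, and the value given by our proof is extremely close to $1$. The alphabet
$\Sigma$ has size polynomial in $1/(\alpha-1)$.

The small exponent is essential to the method. Many comparisons between tokens are in
progress at each point and at each scale, so each token run must be short compared with
the distance to its partner. We do not know whether $\Avoid(\alpha,\Sigma)$ can be
undecidable for every $\alpha<2$. Above all, we do not know whether it is decidable in
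Thue's original setting of square-free words.

\end{document}
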